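\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{opr}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\proof}{{\rm\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\Mb}{\overline{M}}

\title{The Infinitesimal Mixed Torelli Problem\\
for Hypersurfaces in Algebraic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\large {\bf Abstract}}
\end{center}

We study the variation of mixed Hodge structure defined by $\Delta$-regular hypersurfaces in $(\C^*)^n$ for an arbitrary Newton polyhedron $\Delta$. We prove that its period mapping, taken modulo the torus action, is either an immersion at {\em every} point or constant. We list all polyhedra for which the second possibility occurs. Besides the polyhedra defining varieties of minimal degree, the list contains two series of polyhedra whose integral points do not generate the lattice. As consequences, we determine all Newton polyhedra with finite monodromy and obtain a divisibility constraint on $\delta$-vectors.

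\tableofcontents

\section{Introduction}

\subsection{Motivation}

\hspace*{\parindent}
Let $\Delta$ be an integral polyhedron of dimension $n\geq 2$ containing $l(\Delta)$ integral points. A $\Delta$-regular Laurent polynomial $f$ defines a smooth hypersurface $Z_f$ in the torus $\T=(\C^*)^n$. Up to translations of $\T$, these hypersurfaces depend on
\[ c(\Delta)=l(\Delta)-n-1 \]
parameters. In Part II of \cite{bat}, Batyrev expressed the Hodge filtration on $H^{n-1}(Z_f)$ and its first order variation through a Jacobian ring $R_f$. His first application was to the Calabi-Yau hypersurfaces of his mirror construction: for reflexive $\Delta$, the mixed Hodge structure detects all $c(\Delta)$ parameters to first order. The proof uses the Gorenstein property of $R_f$, which fails for most polyhedra.

\begin{ques}
For which pairs $(\Delta,f)$ does the infinitesimal mixed Torelli theorem hold$?$ When it fails, how many parameters are lost$?$
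\label{question}
\end{ques}

One might expect the answer to depend on $f$, as it does for compact curves at the hyperelliptic locus. One might also expect families in which the periods see some parameters and miss others. We show that neither happens.

To describe the exceptions, we specify a polyhedron by the cone $C\subset\Q^{n+1}$ over it, a lattice $\Mb\subset\Q^{n+1}$, and a linear function $\deg$ which maps $\Mb$ onto $\Z$. The polyhedron is the section $C\cap\{\deg=1\}$. For non-negative integers $h=(h_1,\ldots,h_n)$ with sum $H>0$, put
\begin{equation}
C_h=\Big\{(x_1,\ldots,x_n;y)\ \Big|\ x_i\geq 0,\ \ 0\leq y\leq \sum h_ix_i\Big\},
\qquad \deg=\sum x_i .
\label{prism}
\end{equation}
With the lattice $\Z^{n+1}$, this is the {\em Lawrence prism} with heights $h$.

\begin{opr}
{\rm We call $\Delta$ {\em special} if it is isomorphic to one of the following polyhedra.

(A) The cone is $C_h$ with $H\geq 2$, and
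\[ \Mb=\Z^{n+1}+\Z\cdot\tfrac1r(k_1,\ldots,k_n;1). \]
Here $r\geq 1$, and the integers $k_i$ satisfy $\gcd(r,k_1,\ldots,k_n)=1$, $r\mid\sum k_i$, and $k_i=0$ whenever $h_i>0$.

(B) The cone is $C_{(2,0,\ldots,0)}$, and for some $j$ with $4\leq 2j\leq n$,
\[ \Mb=\Z^{n+1}+\Z\cdot\tfrac12(\underbrace{1,\ldots,1}_{2j},0,\ldots,0;0). \]

(C) $\Delta$ is the convex hull of $0,2e_1,2e_2,e_3,\ldots,e_n$, with the lattice $\Z^n$.}
\label{special}
\end{opr}

\begin{theo}
Assume that $c(\Delta)>0$.

{\rm (i)} If $\Delta$ is not special, then the differential of the mixed period mapping, taken modulo the torus action, is injective at every $\Delta$-regular $f$.

{\rm (ii)} If $\Delta$ is special, then this differential is zero at every $\Delta$-regular $f$.
\label{main}
\end{theo}

For $n\geq 3$, the source of the differential is the space of {\em all} first order logarithmic deformations of a toric normal crossing compactification of $Z_f$ (see \ref{logdef}).

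\begin{rem}
{\rm Jacobian rings were first applied to Torelli problems by Griffiths \cite{griff}. Asakura and Saito \cite{as} proved an infinitesimal Torelli theorem for open complete intersections in projective space under conditions on the degrees. Giesler \cite{giesler} studies the period mapping of the {\em pure} part of the cohomology of toric hypersurfaces, which is a different problem.

Two cases of \ref{main}(i) are close to known algebraic results. Bruns and Hibi \cite{bh} showed that if $\Delta$ has an interior integral point, then the canonical module of its semigroup ring is generated in degrees less than $n$. Together with Batyrev's duality, this gives \ref{main}(i) for such $\Delta$. If the integral points of $\Delta$ generate the lattice, the required statement (\ref{spanning}) is a version of the first case of Green's $K_{p,1}$ theorem \cite{green}, and our proof is the classical general position argument. The passage to the sublattice generated by integral points is familiar in Ehrhart theory \cite{hkn,ky}. What we add is the dichotomy for all polyhedra and the list \ref{special}.}
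\end{rem}

\begin{rem}
{\rm Theorem \ref{main} answers \ref{question} completely, but it is a much smaller result than the mirror construction of \cite{bat}. It says nothing about global injectivity of the period mapping, or about the Torelli problem for the pure Hodge structure alone.}
\end{rem}

\subsection{Outline of paper}

\hspace*{\parindent}
Section 2 contains the facts on Jacobian rings which we need.

In section 3 we show that the number of lost parameters is the number of irreducible interior points of degree $n$ in the cone over $\Delta$. If such a point exists, then $\Delta$ has minimal degree relative to the sublattice generated by its integral points.

In section 4 we examine all overlattices of polyhedra of minimal degree and prove \ref{main}.

Section 5 contains consequences and examples.

\section{Jacobian rings and periods}

\subsection{Notation}

\hspace*{\parindent}
Let $M\cong\Z^n$ be the character lattice of $\T$, $\Mb=\Z\oplus M$, and $C\subset\Mb_\Q$ the cone over $\{1\}\times\Delta$. We write $C^\circ$ for its interior and $\deg$ for the first coordinate. Integral points of $\Delta$ are identified with points of $C\cap\Mb$ of degree $1$.

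The semigroup ring $S=\C[C\cap\Mb]=\bigoplus_{k\geq0}S^k$ is Cohen-Macaulay of dimension $n+1$. It is a finite module over the symmetric algebra of $S^1$. Let $S^+$ be its maximal homogeneous ideal, and $I\subset S$ the ideal spanned by the monomials in $C^\circ$. One has
\[ \sum_{k\geq0}(\dim S^k)\,t^k=\frac{\Psi(t)}{(1-t)^{n+1}},\qquad
\Psi(t)=\psi_0+\psi_1t+\cdots+\psi_nt^n . \]
The $\delta$-{\em vector} $(\psi_0,\ldots,\psi_n)$ is non-negative, $\psi_0=1$, $\psi_1=c(\Delta)$, and $\Psi(1)$ equals the normalized volume $d(\Delta)$ (\cite{bat}, Part II, \S2).

\begin{opr}
{\rm We say that $\Delta$ has {\em minimal degree} if $d(\Delta)=c(\Delta)+1$, i.e., if $\psi_k=0$ for all $k\geq2$.}
\end{opr}

\begin{theo}
{\rm (Batyrev-Nill \cite{bn})} The polyhedra of minimal degree are exactly the Lawrence prisms and the simplices {\rm \ref{special}(C)}.
\label{BN}
\end{theo}

\begin{opr}
{\rm Denote by $L\subset\Mb$ the sublattice generated by the integral points of $\Delta$, and by $G$ the finite group $\Mb/L$. We call $\Delta$ {\em spanning} if $G=0$. The polyhedron defined by the cone $C$ and the lattice $L$ is denoted by $\Delta_L$.}
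\end{opr}

Thus $\Delta_L$ is spanning and has the same integral points as $\Delta$.

\subsection{The differential of the period mapping}

\hspace*{\parindent}
We identify $S^1$ with the space of Laurent polynomials supported in $\Delta$. For $f\in S^1$, let $F_0,\ldots,F_n\in S^1$ be the elements corresponding to $f$ and to its derivatives $X_i\,\partial f/\partial X_i$. Then $f$ is $\Delta$-regular if and only if $F_0,\ldots,F_n$ is a regular sequence in $S$. Such $f$ form a non-empty Zariski open set $U\subset S^1$. For $f\in U$, put
\[ R_f=S/(F_0,\ldots,F_n)S,\qquad D_f=I/(F_0,\ldots,F_n)I . \]

The cokernels $PH^{n-1}(Z_f)$ of the restrictions $H^{n-1}(\T)\to H^{n-1}(Z_f)$ form a variation of mixed Hodge structure on $U$. The {\em mixed period mapping} sends $f$ to the Hodge filtration, considered in a local flat trivialization. It is locally constant along the orbits of $\C^*\times\T$. The tangent space to the orbit of $f$ is spanned by $F_0,\ldots,F_n$. Hence the differential of the period mapping is defined on the space $R_f^1$ of dimension $c(\Delta)$.

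\begin{theo}
{\rm (Batyrev \cite{bat}, Part II, \S\S6, 9, 11)} Let $f\in U$.

{\rm (i)} There are isomorphisms ${\rm Gr}_{\cal F}^{\,n-k}PH^{n-1}(Z_f)\cong R_f^k$ for $1\leq k\leq n$.

{\rm (ii)} Under these isomorphisms, the derivative of the period mapping in the direction $g\in R_f^1$ is given, up to nonzero constants, by the multiplications $g:R_f^k\to R_f^{k+1}$ $(k\geq1)$.

{\rm (iii)} One has $D_f^{n+1}\cong\C$, and the pairings $R_f^k\times D_f^{n+1-k}\to D_f^{n+1}$ defined by multiplication are perfect.
\label{batyrev}
\end{theo}

So the kernel of the differential is
\[ K_f=\{g\in R_f^1\mid g\cdot R_f^+=0\}, \]
the part of degree one of the socle of $R_f$. The classes coming from $\T$ are flat and lie in ${\cal F}^{n-1}$. Therefore one gets the same kernel with $H^{n-1}(Z_f)$ in place of $PH^{n-1}(Z_f)$.

\subsection{Logarithmic deformations}

\hspace*{\parindent}
Let $P$ be a smooth projective toric resolution of ${\rm Proj}\,S$. For $f\in U$, the closure $\hat Z$ of $Z_f$ in $P$ is smooth and transversal to all orbits. Thus $E=\hat Z\setminus Z_f$ is a normal crossing divisor.

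\begin{prop}
For $n\geq3$, one has $H^1(\hat Z,T_{\hat Z}(-\log E))\cong R_f^1$.
\label{logdef}
\end{prop}

\proof The sheaf ${\cal L}={\cal O}_P(\hat Z)$ is nef and big, and $H^0(P,{\cal L})=S^1$. We have $H^i(P,{\cal L}^{-1})=0$ for $i<n$ and $H^i(P,{\cal O}_P)=0$ for $i>0$. It follows that
\[ H^0({\cal O}_{\hat Z})=\C,\qquad H^1({\cal O}_{\hat Z})=0,\qquad
H^0({\cal L}|_{\hat Z})=S^1/\C F_0 . \]
The logarithmic tangent sheaf of $P$ is free with basis $X_i\,\partial/\partial X_i$. By transversality, there is an exact sequence
\[ 0\to T_{\hat Z}(-\log E)\to{\cal O}_{\hat Z}^{\,n}
\stackrel{(F_1,\ldots,F_n)}{\longrightarrow}{\cal L}|_{\hat Z}\to0 . \]
Its cohomology sequence gives the statement. \qed

\section{The socle in degree one}

\subsection{Irreducible points}

\begin{opr}
{\rm A point $m\in C^\circ\cap\Mb$ is called {\em irreducible} if there is no nonzero $b\in C\cap\Mb$ with $m-b\in C^\circ$. We denote by $\kappa(\Delta)$ the number of irreducible points of degree $n$.}
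\end{opr}

\begin{prop}
For every $f\in U$, one has $\dim K_f=\kappa(\Delta)$.
\label{kappa}
\end{prop}

\proof By \ref{batyrev}(iii), an element $g\in R_f^1$ annihilates $R_f^k$ if and only if $g\cdot R_f^k\cdot D_f^{n-k}=0$. Hence $K_f$ is the orthogonal complement of $(R_f^+D_f)^n\subset D_f^n$. Its dual space is
\[ (D_f/R_f^+D_f)^n=(I/S^+I)^n . \]
The monomials corresponding to irreducible points of degree $n$ form a basis of this space. \qed

\begin{lem}
Every irreducible point of degree $n$ lies in $L$, and it is also irreducible for $\Delta_L$.
\label{inL}
\end{lem}

\proof Triangulate $\Delta$ using all its integral points as vertices. An irreducible point $m$ of degree $n$ has the form
\[ m=\lambda_1v_1+\cdots+\lambda_pv_p,\qquad \lambda_i>0,\quad \sum\lambda_i=n, \]
where $v_1,\ldots,v_p$ are the vertices of a simplex $\sigma$ of the triangulation. Since $m\in C^\circ$, no facet of $C$ contains all the $v_i$. So every combination of them with positive coefficients lies in $C^\circ$. If $\lambda_i>1$, then $m-v_i\in C^\circ$, which is excluded. Thus all $\lambda_i\leq1$, and $p\in\{n,n+1\}$.

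If $p=n+1$, then
\[ \sum v_i-m=\sum(1-\lambda_i)v_i \]
is an integral point of $\sigma$. It is not a vertex, because all its coefficients are less than $1$. This contradicts the choice of the triangulation. Hence $p=n$ and $m=v_1+\cdots+v_n\in L$. The last assertion holds because $L\subset\Mb$. \qed

\subsection{Spanning polyhedra}

\hspace*{\parindent}
The sequence $F_0,\ldots,F_n$ is far from general, even for general $f$. The next lemma allows us to replace it by a general one.

\begin{lem}
Let $s=(s_0,\ldots,s_n)$ be a regular sequence in $S$ with $s_i\in S^1$. The dimension of
\[ W(s)=\{g\in(S/sS)^1\mid g\cdot S^1=0\} \]
does not depend on $s$.
\label{rees}
\end{lem}

\proof Let $A$ be the symmetric algebra of $S^1$, and $\C=A/A^+$. Then $W(s)$ is the part of degree one of ${\rm Hom}_A(\C,S/sS)$. The $s_i$ form an $S$-regular sequence and annihilate $\C$. By Rees' lemma (\cite{bruns.herzog}, Lemma 1.2.4), the connecting homomorphisms give a graded isomorphism
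\[ {\rm Hom}_A(\C,S/sS)\cong{\rm Ext}_A^{n+1}(\C,S)(-n-1). \]
The right hand side does not involve $s$. \qed

\begin{prop}
Assume that $\Delta$ is spanning and $W(s)\neq0$. Then $\Delta$ has minimal degree.
\label{spanning}
\end{prop}

\proof Put $c=c(\Delta)$. Since $W(s)\neq0$, we have $c\geq1$. The space $S^1$ embeds $\T$ in ${\bf P}^{n+c}$, and the closure $Y$ of the image is a nondegenerate variety of degree $d(\Delta)$. A general sequence of $n+1$ elements of $S^1$ is a system of parameters, hence regular. By \ref{rees}, we may assume that $s$ is general.

The equations $s_2=\cdots=s_n=0$ cut out on $Y$ an irreducible nondegenerate curve in ${\bf P}^{c+1}$. By the general position theorem (\cite{acgh}, Ch.~III, \S1), the hyperplane $s_1=0$ meets this curve in a set $\Gamma$ of $d(\Delta)\geq c+1$ distinct points, any $c+1$ of which are linearly independent. We may assume that $s_0$ has no zero on $\Gamma$. Consider the space of functions
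\[ V=\{(p/s_0)|_\Gamma\mid p\in S^1\}\cong S^1/\langle s_1,\ldots,s_n\rangle . \]
It has dimension $c+1$. Its restriction to any subset $\Gamma'\subset\Gamma$ has dimension $\min(|\Gamma'|,c+1)$.

Let $g\in S^1$ represent a nonzero element of $W(s)$, and put $u=(g/s_0)|_\Gamma$. The function $u$ is not constant, because $g\notin\langle s_0,\ldots,s_n\rangle$. For every $p\in S^1$ we have $gp=\sum s_ip_i$ with $p_i\in S^1$. Dividing by $s_0^2$ and restricting to $\Gamma$, we get $uV\subset V$.

Let $\Gamma_1$ be a non-empty level set of $u$, and $\Gamma_2\neq\emptyset$ its complement. The characteristic functions of these sets are polynomials in $u$, so they preserve $V$. Hence $V$ is the direct sum of its restrictions to $\Gamma_1$ and $\Gamma_2$, and
\[ c+1=\min(|\Gamma_1|,c+1)+\min(|\Gamma_2|,c+1). \]
Both summands are positive, so both are less than $c+1$. Therefore $c+1=|\Gamma|=d(\Delta)$. \qed

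\begin{coro}
If $\kappa(\Delta)>0$, then $\Delta_L$ is a Lawrence prism with $H\geq2$ or a simplex {\rm \ref{special}(C)}.
\label{reduction}
\end{coro}

\proof By \ref{inL}, $\kappa(\Delta_L)>0$. Apply \ref{kappa} to $\Delta_L$ and any $\Delta_L$-regular polynomial. Since $K_f\subset W(F_0,\ldots,F_n)$, it follows from \ref{spanning} that $\Delta_L$ has minimal degree and $c(\Delta_L)>0$. Now use \ref{BN}, noting that a Lawrence prism has $c=H-1$. \qed

\section{Overlattices of polyhedra of minimal degree}

\subsection{The simplex}

\begin{prop}
Let $\Delta_L$ be the simplex {\rm \ref{special}(C)}. Then $\kappa(\Delta)=c(\Delta)=3$ if $G=0$, and $\kappa(\Delta)=0$ otherwise.
\label{veronese}
\end{prop}

\proof Use the primitive linear forms defining the facets of $C$ relative to $L$ as coordinates $z_1,\ldots,z_{n+1}$. Then $C$ is the positive orthant, and
\[ L=\{z\in\Z^{n+1}\mid z_1+z_2+z_3\ {\rm is\ even}\},\qquad
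\deg z=\tfrac12(z_1+z_2+z_3)+\sum_{i>3}z_i . \]
The points of $C^\circ\cap L$ of degree $n$ are $m_i=(1,\ldots,1)+e_i$ for $i=1,2,3$. There are none of smaller degree, so these three points are irreducible if $G=0$.

Let $\gamma\in G$ be a nonzero coset, and $\alpha\in[0,1)^{n+1}$ the vector of fractional parts of its elements. Fix $i\leq3$. Since $L$ has index $2$ in $\Z^{n+1}$ and $e_i\notin L$, one of the vectors $\alpha$, $\alpha+e_i$ belongs to $\gamma$. Call it $b$. Then $b$ is a nonzero element of $C\cap\Mb$, and all coordinates of $m_i-b$ are positive. So no $m_i$ is irreducible, and $\kappa(\Delta)=0$ by \ref{inL}. \qed

\subsection{Prisms: the dichotomy}

\hspace*{\parindent}
In this subsection and the next, $C=C_h$ is the cone (\ref{prism}) with $H\geq2$, and $L=\Z^{n+1}$. We write $h\cdot x=\sum h_ix_i$. The interior $C^\circ$ is defined by the strict forms of the inequalities (\ref{prism}).

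\begin{opr}
{\rm Each $\gamma\in G$ has a unique representative $(x;y)$ with all coordinates in $[0,1)$. Put
\[ a(\gamma)=h\cdot x,\qquad y(\gamma)=y,\qquad
J(\gamma)=\{i\mid h_i>0,\ x_i\neq0\}, \]
\[ \nu(\gamma)={\rm card}\,\{j\in\Z_{\geq0}\mid y+j\leq a(\gamma)\}. \]}
\end{opr}

Since $0\leq a(\gamma)<H$, one has $0\leq\nu(\gamma)\leq H$.

\begin{prop}
If
\begin{equation}
\nu(\gamma)\in\{0,H\}\quad\mbox{for all nonzero }\gamma\in G,
\label{star}
\end{equation}
then $\kappa(\Delta)=c(\Delta)=H-1$. Otherwise $\kappa(\Delta)=0$.
\label{dichotomy}
\end{prop}

\proof By \ref{inL}, the only candidates for irreducible points of degree $n$ are
\[ m_q=(1,\ldots,1;q),\qquad q=1,\ldots,H-1 . \]
Suppose that $b\in C\cap\Mb$ and $m_q-b\in C^\circ$. Then the first $n$ coordinates of $b$ lie in $[0,1)$. If $b\in L$, this forces $b=0$.

Now fix $\gamma\neq0$ with representative $(x;y)$, and write $a=a(\gamma)$, $\nu=\nu(\gamma)$. A point $b\in\gamma$ as above must be $(x;y+j)$ with $j\in\Z$. The condition $b\in C$ means that $0\leq j\leq\nu-1$. The condition $m_q-b\in C^\circ$ means that
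\[ y+j<q\qquad{\rm and}\qquad y+(j+H-q)>a . \]
For $j\geq0$, these are equivalent to $j\leq q-1$ and $j+H-q\geq\nu$. So a suitable $b$ exists if and only if
\[ \max(0,\ \nu-H+q)\leq\min(\nu-1,\ q-1). \]
As $1\leq q\leq H-1$, this is equivalent to $1\leq\nu\leq H-1$. The last condition does not involve $q$. Hence all the $m_q$ are irreducible if (\ref{star}) holds, and none is irreducible otherwise. \qed

\subsection{Prisms: the classification}

\hspace*{\parindent}
We now find all groups $G$ satisfying (\ref{star}). The symbol $[\,\cdot\,]$ denotes $1$ if the condition inside holds, and $0$ otherwise.

\begin{lem}
For $\gamma\in G$, put $a=a(\gamma)$, $y=y(\gamma)$ and $h_J=\sum_{i\in J(\gamma)}h_i$. Then
\[ \nu(\gamma)+\nu(-\gamma)=h_J+[\,y=0\,]+[\,a-y\in\Z\,]. \]
\label{sum}
\end{lem}

\proof One has $a(-\gamma)=h_J-a$. Thus $\nu(\gamma)$ counts the points of $y+\Z$ in the segment $[0,a]$, and $\nu(-\gamma)$ counts those in $[a-h_J,0]$. The union of these segments has integral length $h_J$, so it contains $h_J+[\,a-y\in\Z\,]$ such points. Their intersection is the point $0$. \qed

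\begin{lem}
Assume {\rm (\ref{star})}. If $J(\gamma)\neq\emptyset$, then $\nu(\gamma)=H$.
\label{nosmall}
\end{lem}

\proof Let $\Sigma$ be the set of $\gamma\in G$ with $J(\gamma)\neq\emptyset$ and $\nu(\gamma)=0$. Equivalently,
\[ 0<a(\gamma)<y(\gamma)<1 . \]
We must show that $\Sigma$ is empty. For $\gamma\in\Sigma$, lemma \ref{sum} gives $\nu(-\gamma)=h_J>0$. By (\ref{star}), $h_J=H$. In other words, $x_i\neq0$ whenever $h_i>0$.

Take $\gamma,\gamma'\in\Sigma$ with representatives $(x;y)$, $(x';y')$, and write $a=a(\gamma)$, $a'=a(\gamma')$. The first $n$ coordinates of the representative of $\gamma+\gamma'$ are $x+x'-\varepsilon$ for some $\varepsilon\in\{0,1\}^n$. Hence
\[ a(\gamma+\gamma')=a+a'-h\cdot\varepsilon . \]
Since $a+a'<2$, we get $h\cdot\varepsilon\leq1$. If $J(\gamma+\gamma')$ were empty, we would have $\varepsilon_i=1$ whenever $h_i>0$, and so $h\cdot\varepsilon=H\geq2$. Thus $J(\gamma+\gamma')\neq\emptyset$, and in particular $\gamma+\gamma'\neq0$.

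The number $\eta=y+y'-h\cdot\varepsilon$ is congruent to $y(\gamma+\gamma')$ modulo $\Z$, and
\[ a(\gamma+\gamma')<\eta<2 . \]
So the only point of $\eta+\Z$ which can lie in $[0,a(\gamma+\gamma')]$ is $\eta-1$. It follows that $\nu(\gamma+\gamma')\leq1<H$. By (\ref{star}), $\nu(\gamma+\gamma')=0$.

We have shown that $\Sigma$ is closed under addition. A non-empty subset of a finite group with this property contains $0$. But $0\notin\Sigma$. \qed

\begin{prop}
If {\rm (\ref{star})} holds, then $\Delta$ is of type {\rm (A)} or {\rm (B)}. Conversely, a polyhedron of type {\rm (A)} or {\rm (B)} has $L=\Z^{n+1}$ and satisfies {\rm (\ref{star})}.
\label{classification}
\end{prop}

\proof Assume (\ref{star}), and let $\gamma\neq0$.

If $J(\gamma)=\emptyset$, then $\nu(\gamma)=[\,y(\gamma)=0\,]$. As $H\geq2$, this forces $y(\gamma)\neq0$. We say that such $\gamma$ is of the {\em first kind}.

If $J(\gamma)\neq\emptyset$, then $\nu(\gamma)=\nu(-\gamma)=H$ by \ref{nosmall}. Lemma \ref{sum} gives
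\[ 2H\leq h_J+2\leq H+2 . \]
Hence $H=h_J=2$, $y(\gamma)=0$, and $a(\gamma)$ is an integer. Since $0<a(\gamma)<2$, it equals $1$. We say that such $\gamma$ is of the {\em second kind}.

The sum of two elements of different kinds would have $a=1$ and $y\neq0$, hence $\nu=1$. This contradicts (\ref{star}). So all nonzero elements of $G$ are of the same kind.
\medskip

{\em Case }I. {\em There are no elements of the second kind.} The last coordinate embeds $G$ in $\Q/\Z$. So $G$ is cyclic, of order $r\geq1$ say, and has a generator $\frac1r(k_1,\ldots,k_n;1)$ with integers $k_i$ which vanish whenever $h_i>0$. Its degree is an integer, so $r\mid\sum k_i$. If $e=\gcd(r,k_1,\ldots,k_n)>1$, then $(0;1/e)\in\Mb$. For $h_i>0$, the point $(e_i;1/e)$ would then be an integral point of $\Delta$ outside $L$. Thus $e=1$, and $\Delta$ is of type (A).
\medskip

{\em Case }II. {\em There are elements of the second kind.} After renumbering, $h$ is $(1,1,0,\ldots,0)$ or $(2,0,\ldots,0)$.

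Let $h=(1,1,0,\ldots,0)$. Make the unimodular substitution
\[ x_1'=y,\qquad x_2'=x_1+x_2-y,\qquad y'=x_1,\qquad x_i'=x_i\quad(i>2). \]
It preserves $C_h$ and $\deg$. Both $y$ and $x_1+x_2$ are integral on $\Mb$, so $x_1'$ and $x_2'$ are integral on $\Mb$. In the new coordinates we are in Case I.

Let $h=(2,0,\ldots,0)$. Every nonzero $\gamma$ has $x_1=1/2$. Hence the difference of two nonzero elements is zero, and $|G|=2$. After renumbering, the nonzero element is $\frac12(1,\ldots,1,0,\ldots,0;0)$. The number of ones is even, say $2j$, because the degree is integral. This point lies in $C$ and has degree $j$. It is not in $L$, so $j\geq2$. Thus $\Delta$ is of type (B).
\medskip

Conversely, let $\Delta$ be of type (A), and let $(x;y)\in C\cap\Mb$ lie outside $\Z^{n+1}$. Then $y\notin\Z$, so $h\cdot x>0$, and $x_i\geq1$ for some $i$ with $h_i>0$. By the condition on the greatest common divisor, some other coordinate $x_l$ is not an integer. Hence $\deg(x;y)>1$. For type (B), every point of $C\cap\Mb$ outside $\Z^{n+1}$ has degree at least $j\geq2$.

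So in both cases the integral points of $\Delta$ are those of the Lawrence prism, and $L=\Z^{n+1}$. For $\gamma\neq0$, one has $\nu(\gamma)=0$ in case (A) and $\nu(\gamma)=2=H$ in case (B). \qed

{\bf Proof of Theorem \ref{main}.} Suppose that $\kappa(\Delta)>0$. By \ref{reduction}, $\Delta_L$ is a simplex (C) or a Lawrence prism with $H\geq2$. In the first case, $\Delta$ is of type (C) by \ref{veronese}. In the second, $\Delta$ is of type (A) or (B) by \ref{dichotomy} and \ref{classification}. Thus $\kappa(\Delta)=0$ if $\Delta$ is not special.

The same three propositions show that $\kappa(\Delta)=c(\Delta)$ if $\Delta$ is special. By \ref{kappa}, for every $f\in U$ we have $K_f=0$ in the non-special case and $K_f=R_f^1$ in the special case. \qed

\section{Consequences and examples}

\subsection{Width, monodromy and $\delta$-vectors}

\hspace*{\parindent}
Recall that $\Delta$ has {\em width one} if an integral affine function maps it onto $[0,1]$.

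\begin{coro}
If $\Delta$ does not have width one and is not twice the standard triangle, then the infinitesimal mixed Torelli theorem holds for every $\Delta$-regular $f$.
\end{coro}

\proof All other special polyhedra have width one. For type (A), use $x_i$ with $h_i>0$. For type (B), use $x_1+x_2$. For type (C) with $n\geq3$, use the last coordinate. \qed

\begin{coro}
The monodromy group of the local system $PH^{n-1}(Z_f,\Q)$ on $U$ is finite if and only if $\Delta$ is special, or $\Delta$ is a simplex whose only integral points are its vertices.
\end{coro}

\proof The second alternative means that $c(\Delta)=0$. By \ref{main}, the two alternatives together say that the Hodge filtration is flat. The family has a simultaneous normal crossing compactification, so the variation is graded-polarizable and admissible \cite{sz}.

Suppose that the Hodge filtration is flat. Then the monodromy acts by automorphisms of the mixed Hodge structure. On the graded pieces of the weight filtration it preserves a lattice and a positive definite Hodge metric, so its image there is finite. If an element $\mu$ acts trivially on these pieces, then $\mu-1$ is a morphism of mixed Hodge structures which lowers the weight. By strictness, $\mu=1$. So the monodromy group is finite.

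Conversely, if the monodromy is finite, the local system becomes constant on a finite \'etale cover of $U$. Restrict it to a smooth algebraic curve in this cover. By the theorem of the fixed part \cite{sz}, the Hodge filtration is constant along the curve. Every tangent vector is tangent to such a curve, so the filtration is flat. \qed

\begin{coro}
The $\delta$-vector of any integral polyhedron of dimension $n\geq2$ has at least one of the following properties:

{\rm (i)} $\psi_1\leq\psi_1\psi_2+\psi_2\psi_3+\cdots+\psi_{n-1}\psi_n$;

{\rm (ii)} $\psi_1+1$ divides $\psi_k$ for all $k\geq2$.
\label{delta}
\end{coro}

\proof If $\Delta$ is not special, then $R_f^1$ embeds in $\bigoplus_{k\geq1}{\rm Hom}(R_f^k,R_f^{k+1})$. Since $\dim R_f^k=\psi_k$, we get (i). For type (C), property (ii) is trivial.

Let $\Delta_L$ be a Lawrence prism, and let $\gamma\in G$ have representative $(x;y)$. For $p\in\Z_{\geq0}^n$, the set $C\cap\gamma$ has $\nu(\gamma)+h\cdot p$ points with first coordinates $x+p$. Summing over $p$ and $\gamma$, we obtain
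\begin{equation}
\Psi(t)=\sum_{\gamma\in G}t^{\,x_1+\cdots+x_n}\big(\nu(\gamma)+(H-\nu(\gamma))\,t\big).
\label{psi}
\end{equation}
The term $\gamma=0$ is $1+(H-1)t$. For types (A) and (B), every other term is divisible by $H=\psi_1+1$. \qed

\subsection{Examples}

\begin{exam}
{\rm Let $\gcd(k,r)=1$, $r\geq2$, and consider the surfaces defined by
\[ f=A(X_1)+X_3\,B(X_1^kX_2^r). \]
Here $A$ and $B$ are polynomials of degrees $\alpha\geq2$ and $\beta\geq1$ with distinct nonzero roots. The polyhedron $\Delta_L$ is the join of two segments, and its $\delta$-polynomial is
\[ (1+(\alpha-1)t)(1+(\beta-1)t). \]

If $\beta\geq2$, then $\Delta_L$ does not have minimal degree, and the periods detect all $\alpha+\beta-2$ parameters.

If $\beta=1$, then $\Delta$ is of type (A) with $h=(\alpha,0,0)$. By (\ref{psi}),
\[ \Psi(t)=1+(\alpha-1)t+\alpha(r-1)t^2 . \]
So $PH^2(Z_f)$ has two nonzero Hodge quotients, and the family has $\alpha-1$ parameters. Nevertheless, the mixed Hodge structure does not vary.}
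\end{exam}

\begin{exam}
{\rm Take $n=7$, $h=(H,0,\ldots,0)$ with $H\geq2$, and
\[ \Mb=\Z^8+\Z\cdot\tfrac12(0,1,1,1,1,1,1;0). \]
The nonzero element of $G$ has $\nu=1$, so the Torelli theorem holds by \ref{dichotomy}. Here
\[ \Psi(t)=(1+(H-1)t)(1+t^3). \]
Since $R_f^2=0$, the smallest nonzero subspace of the Hodge filtration is constant. All parameters are detected by the multiplication $R_f^1\times R_f^3\to R_f^4$. This example also gives equality in \ref{delta}(i).}
\end{exam}

\end{document}
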